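\documentclass{article}

\usepackage{amsmath, amssymb, amsfonts, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{Ordinary Hyperplanes in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a set of $n$ points in $\mathbb{R}^4$, not all in one hyperplane.
Following Motzkin, call a hyperplane determined by $S$ \emph{ordinary} if all but one of its points lie in a plane.
Hansen showed in 1965 that an ordinary hyperplane always exists.
We show that there are at least $n/612$ of them.
No general position is assumed, and the order of magnitude is best possible.
This is the four-dimensional analog of the linear bounds of Kelly and Moser for ordinary lines (1958) and of Bonnice and Kelly for ordinary planes (1971).
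\end{abstract}

\section{Introduction}

In 1893 Sylvester asked whether every finite noncollinear set in the plane determines an ordinary line, that is, a line through exactly two of its points.
Once Gallai and others had shown that it does \cite{Ste44}, the question became how many such lines there must be.
Motzkin \cite{Mot51} found a lower bound of order $\sqrt{n}$, and Kelly and Moser \cite{KM58} found the first linear bound, $3n/7$.
Csima and Sawyer \cite{CS93} raised this to $6n/13$ for $n\neq7$, and Green and Tao \cite{GT13} proved the conjectured bound $n/2$ for large $n$.
The early history is told in \cite[Section 7.2]{BMP05}.

Motzkin also carried the problem to higher dimensions.
He called a hyperplane determined by a set in $\mathbb{R}^d$ ordinary if all but one of its points lie in a $(d-2)$-flat, and he proved that one exists when $d=3$.
Hansen \cite{Han65} proved existence for every $d$.
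Bonnice and Kelly \cite{BK71} then showed that $n$ noncoplanar points in $\mathbb{R}^3$ determine at least $3n/11$ ordinary planes.
We know of no earlier linear bound, valid for all spanning sets, in any dimension $d\geqslant4$.

Much more can be said under a hypothesis of general position.
Purdy and Smith \cite{PS10} showed that a noncoplanar set in $\mathbb{R}^3$ with no three points collinear has quadratically many three-point planes, and they asked what remains of their results when collinear points are admitted.
Ball \cite{Bal18} described the sets of this kind with few ordinary planes.
Lin and Swanepoel \cite{LS20} found the minimum number of ordinary hyperplanes for large sets in $\mathbb{R}^d$ in which every $d$ points span a hyperplane.
These arguments project the set to a plane and rely on distinct points having distinct images.

In Section \ref{sec-hyp} we prove the linear bound in dimension four with no such hypothesis:
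\emph{any $n$ points spanning $\mathbb{R}^4$ determine at least $n/612$ ordinary hyperplanes} (Theorem \ref{thm-main}).
There are sets with only $\lceil (n+3)/2\rceil$.

Dimension four presents an obstacle that is absent from the lower dimensions.
The classical method looks at a hyperplane nearest to a given point $p$, and finds either that it is ordinary or that $p$ is the exceptional point of some ordinary hyperplane.
In $\mathbb{R}^4$ the nearest hyperplane may instead consist of two skew lines, each with at least three points.
Hansen's argument still produces an ordinary hyperplane through $p$, but it may produce the same one for many points $p$.

Our remedy is to pass over all hyperplanes of this kind and stop at the first that is different.
We show that, apart from two cases that can be counted directly, this hyperplane is ordinary.
We also show that it determines $p$ up to boundedly many choices, however many hyperplanes were passed on the way.
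The argument does not settle the problem for $d\geqslant5$, and we have not tried to optimize the constant.

\section{Lines in $\mathbb{R}^2$}

This section contains the two planar facts that we need.
The first is a local form of the Sylvester--Gallai theorem for arrangements, proved by a well-known descent.

Let $\mathcal{A}$ be a finite set of lines in $\mathbb{R}^2$.
By a \emph{triangle} we mean a closed triangle, or a closed half-strip, whose three sides lie on lines of $\mathcal{A}$.
(A half-strip has only two corners.)
A triangle is \emph{cut} if some line of $\mathcal{A}$ passes through one of its corners and meets its interior.

\begin{lem}
\label{lem-triangle}
Every cut triangle contains a point, other than its corners, that lies on exactly two lines of $\mathcal{A}$.
\end{lem}
\begin{proof}
Among the cut triangles contained in the given one, take one that is minimal under inclusion.
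The cutting line meets the opposite side at a point $c$ interior to that side, so $c$ is not a corner of the given triangle.
It divides the minimal triangle into two smaller ones, whose angles at $c$ add up to a straight angle.
A third line through $c$ would cut one of them.
\end{proof}

Here and below, a line is \emph{long} if it contains at least three points of the point set under discussion.

\begin{lem}
\label{lem-22}
A finite planar set $B$ has at most $22$ long lines $L$ such that $B\setminus L$ can be covered by a line and two points.
\end{lem}
\begin{proof}
Fix one covering $B\subseteq L\cup\Lambda\cup X$, where $\Lambda$ is a line and $|X|\leqslant2$.
Let $B\subseteq L'\cup\Lambda'\cup X'$ be another, with $L'\neq L,\Lambda$.
If also $\Lambda'\neq L,\Lambda$, then $|B|\leqslant 4+2+2$, and $B$ has at most $9$ long lines altogether.
Otherwise at most five points of $B$ lie off $\Lambda'$, and $L'$ contains two of them.
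This leaves at most $10$ lines $L'$ for each of the two choices of $\Lambda'$, in addition to $L$ and $\Lambda$.
\end{proof}

\section{Hyperplanes Determined by Points in $\mathbb{R}^4$}
\label{sec-hyp}

Let $S$ be a set of $n$ points in $\mathbb{R}^4$, not all in one hyperplane.
We use homogeneous coordinates, so a point is a nonzero vector of $\mathbb{R}^5$, which we may rescale.
We write $\spn{X}$ for the linear span of $X$, and $X\vee X'$ for $S\cap\spn{X\cup X'}$.
Lines, planes and hyperplanes of $S$ are those determined by $S$, and each is identified with the set of points of $S$ on it.
Two lines are \emph{skew} if their spans meet only in $0$, and \emph{coplanar} otherwise.

\begin{defn}
A point $p$ of a hyperplane $H$ is an \emph{apex} of $H$ if $H\setminus\{p\}$ is a plane.
Thus $H$ is ordinary exactly when it has an apex.
A hyperplane is \emph{split} if it is the union of two skew long lines.
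\end{defn}

An apex of $H$ belongs to every basis chosen from $H$.
So $H$ has at most four apexes, and at most two if it contains a long line.
A split hyperplane has just two long lines, and each of its planes consists of one of these lines and exactly one point of the other.

\subsection{Passing Over the Split Hyperplanes}

Fix a point $p\in S$ that is not an apex of any hyperplane.
Let $A$ be the affine space of linear forms $\psi$ on $\mathbb{R}^5$ with $\psi(p)=1$.
A hyperplane $H$ missing $p$ corresponds to the form $\psi_H\in A$ that vanishes on it.
Choose a vector $o$, outside the span of every hyperplane through $p$, such that the numbers $\psi_H(o)$ are distinct.
We call $\psi(o)$ the \emph{height} of $\psi$, and $\psi_H(o)$ the height of $H$.
Decreasing height is the order in which hyperplanes are met on leaving $p$ along a generic line.
The highest hyperplane is thus a ``neighbor'' of $p$ in the sense of \cite{KM58, BK71}.

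If $\pi$ is a plane missing $p$, the forms in $A$ vanishing on $\pi$ make up a line $A_\pi$, on which height is not constant.
The hyperplanes through $\pi$ appear on $A_\pi$ in their cyclic order, with $\pi\vee p$ at infinity.

If $L$ is a line missing $p$, the forms in $A$ vanishing on $L$ make up a plane.
In it lies the arrangement $\mathcal{A}_L$ of the lines $A_\pi$ with $L\subset\pi$ and $p\notin\pi$.
Its vertices are the hyperplanes that contain $L$ and miss $p$.
Two of its lines $A_\pi$ and $A_{\pi'}$ are parallel exactly when $p\in\pi\vee\pi'$.
When $L$ is long, a split vertex lies on at least three lines of $\mathcal{A}_L$.

The next lemma is a simple instance of the kind of step used by Hansen \cite{Han65}.

\begin{lem}
\label{lem-top}
Let $L$ be a long line missing $p$, and suppose that the highest vertex of $\mathcal{A}_L$ is a split hyperplane $L\cup M$.
Then for some $g\in M$ the set $(L\vee p)\cup\{g\}$ is an ordinary hyperplane, adjacent to $L\cup M$ in the cyclic order about the plane $L\cup\{g\}$.
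Moreover, $L\vee p$ has at least two points off $L$.
\end{lem}
\begin{proof}
At least three rays descend from the highest vertex along lines of $\mathcal{A}_L$.
Choose $\pi=L\cup\{g\}$ so that its ray lies between two others.
A second line parallel to $A_\pi$ would meet one of those two lines above the highest vertex, so there is none.
Hence every point $q$ of $\pi\vee p$ outside $L\vee p$ satisfies $L\vee q=\pi$, and so equals $g$.
Adjacency holds because $A_\pi$ has no vertex above $L\cup M$.
Finally, if $L\vee p=L\cup\{p\}$, then $p$ would be an apex of $\pi\vee p$.
\end{proof}

\begin{lem}
Some hyperplane missing $p$ is not split.
\end{lem}
\begin{proof}
Some hyperplane misses $p$. Suppose that all such hyperplanes are split.
Take $L\cup M$ as in Lemma \ref{lem-top}, and a point $q\neq p$ of $L\vee p$ off $L$.
The plane $M\vee q$ meets $L\vee p$ only in $q$, so it gives a line of $\mathcal{A}_M$ that misses the vertex $L\cup M$.
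With three lines through that vertex it forms a cut triangle.
By Lemma \ref{lem-triangle}, $\mathcal{A}_M$ has a vertex on exactly two lines, and this vertex is not split.
\end{proof}

\begin{defn}
Let $K(p)$ be the highest hyperplane missing $p$ that is not split.
A hyperplane higher than $K(p)$ is called \emph{high}, so every high hyperplane is split.
The point $p$ is \emph{thin} if some high hyperplane has a long line $L$ such that $(L\vee p)\setminus L$ can be covered by a line and two points.
\end{defn}

\begin{lem}
\label{lem-turn}
Let $H$ be $K(p)$ or a high hyperplane, and let $\pi$ be a plane in $H$.
Turn $H$ about $\pi$ in the direction of increasing height.
If $\pi$ lies in a high hyperplane, then $\pi\vee p$ is the first unsplit hyperplane reached.
Otherwise $\pi\vee p$ is the first hyperplane reached.
\end{lem}
\begin{proof}
Every hyperplane reached before $\pi\vee p$ is high, and hence split.
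If $\pi$ lies in a high hyperplane, then it contains a long line $L$, and the highest vertex of $\mathcal{A}_L$ is split.
By Lemma \ref{lem-top}, the plane $L\vee p$ has two points off $L$.
Therefore $\pi\vee p$, which contains this plane, is not split.
\end{proof}

\subsection{Signs on the Planes of $K(p)$}
\label{sec-signs}

Our aim is to show that $K(p)$ is ordinary unless $p$ is thin.
\emph{Throughout this subsection we assume, for a contradiction, that $p$ is not thin and that $K=K(p)$ is not ordinary.}
The words ``line'' and ``plane'' now refer to those in $K$ unless we say otherwise.

Adding a multiple of $p$ to $o$ shifts all heights equally, so we may assume that $o\in\spn{K}$ and that $K$ has height $0$.
Scale each point of $S\setminus(K\cup\{p\})$ to the form $p+y$ with $y\in\spn{K}$, and let $Y$ be the set of these nonzero vectors $y$.
For a plane $\pi$, let $v\mapsto\pi(v)$ be the linear form that vanishes on $\pi$ and on $p$ and has
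\[
\pi(o)=1.
\]
We say that $v$ is \emph{negative on} $\pi$ if $\pi(v)<0$, and similarly for other signs.
If $y\in Y$ and $\pi(y)\neq0$, the hyperplane $\pi\vee(p+y)$ has height $-1/\pi(y)$.
So it is high exactly when $y$ is negative on $\pi$.
A plane is \emph{clear} if no member of $Y$ is negative on it.

The forms of the planes through a given line $\ell$ lie on an affine line.
Thus these planes are linearly ordered, up to reversal, and we call the first and last \emph{extreme}.
For fixed $v\in\spn{K}$, the value $\pi(v)$ is an affine function of the position of $\pi$.
This function is identically zero only if $v\in\spn{\ell}$.

\begin{lem}
\label{lem-basic}
\leavevmode
\begin{enumerate}
\item[(a)] The span of every plane contains a member of $Y$.
\item[(b)] If $y\in Y$ is negative on a plane $\sigma$, then $\sigma$ consists of a long line $L$ and one point $e$, and $Y$ contains a vector $y'=y+te$ with $t\neq0$.
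\item[(c)] In that case, on each plane $\pi\neq\sigma$ through $L$ at least one of $y$ and $y'$ is positive.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because $p$ is not an apex of $\pi\vee p$ for any plane $\pi$.

For (b), the hyperplane $\sigma\vee(p+y)$ is high, so it is split.
Write it as $L\cup M$, where $\sigma=L\cup\{e\}$ and $e\in M$.
The line $M$ contains $e$, $p+y$ and a third point $p+y'$.

For (c), give the form $\psi_K+u\,\sigma(\cdot)+v\,\pi(\cdot)$ the coordinates $(u,v)$.
Its height is $u+v$, and both coordinate axes are lines of $\mathcal{A}_L$.
Put $u_y=-1/\sigma(y)>0$.
The line of $\mathcal{A}_L$ that comes from $L\vee(p+y)$ is
\begin{equation}
\label{eqn-line}
u=u_y\bigl(1+\pi(y)\,v\bigr).
\end{equation}
Here $u_{y'}=u_y$, while $\pi(y')\neq\pi(y)$ since $e\notin\pi$.
Suppose, say, that $\pi(y')<\pi(y)\leqslant0$.
Then the line of $y$ and the two axes bound a triangle in the quadrant $u,v\geqslant0$, and the line of $y'$ cuts it.
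Lemma \ref{lem-triangle} gives a vertex of positive height on exactly two lines.
This is a high hyperplane that is not split, which is impossible.
\end{proof}

\begin{defn}
In the situation of Lemma \ref{lem-basic}(b), we call $L$ the \emph{hinge} of $\sigma$, $e$ its \emph{tip}, and $y'$ a \emph{partner} of $y$ at $\sigma$.
A line is a hinge if it is the hinge of some plane that is not clear.
For a hinge $L$, put $Y_L=Y\cap\spn{L}$.
\end{defn}

If three points span a plane that is not clear, then one of them is its tip and the other two span its hinge.
We shall use this repeatedly.

A hinge $L$ lies in at least three planes, for otherwise the tip would be an apex of $K$.
Moreover,
\begin{equation}
\label{eqn-three}
\text{some three noncollinear points of $K\setminus L$ lie in different planes through $L$.}
\end{equation}
Indeed, take three points in different planes through $L$.
If (\ref{eqn-three}) fails, they are collinear, and every other point of $K\setminus L$ is collinear with two of them.
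Then $K$ is split, which it is not.

\begin{lem}
\label{lem-one}
Suppose that there are at least two hinges, and let $L$ be one of them.
Then the planes through $L$ that are not extreme are clear.
Hence a nonnegative combination of members of $Y$ is negative on at most one plane through $L$.
\end{lem}
\begin{proof}
Let the planes through $L$ be $\pi_1,\ldots,\pi_t$, in order.
If the first claim fails, then after reversing the order if necessary, some $y\in Y$ is negative on both $\pi_1$ and $\pi_2$.
By Lemma \ref{lem-basic}(c), a partner $y'$ of $y$ at $\pi_2$ is positive on $\pi_1$, so it is negative on $\pi_2,\ldots,\pi_t$.
Thus no $\pi_i$ is clear, and each has just one point off $L$.

If $t\geqslant4$, a partner of $y'$ at $\pi_3$ is negative on $\pi_3$ and positive on $\pi_2$ and $\pi_4$, which is impossible.
So $K\setminus L$ consists of the three points in (\ref{eqn-three}), and $K$ has no long line other than $L$.
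This contradiction proves the first claim.
The second follows because an affine function that is negative at both ends of an interval is negative throughout.
\end{proof}

\begin{lem}
\label{lem-skew}
If $L$ is a hinge and some member of $Y_L$ is negative on a plane, then the hinge of that plane is skew to $L$.
\end{lem}
\begin{proof}
Let $L'$ be that hinge, so $L'\neq L$, and suppose that $\pi=L\vee L'$ is a plane.
Every member of $Y_L$ is zero on $\pi$.
If $\pi$ were extreme among the planes through $L'$, the given member would be negative on all the others, contrary to Lemma \ref{lem-one}.
So $\pi$ is not extreme, and each $y\in Y_L\setminus\spn{L'}$ is negative on one of the two extreme planes through $L'$.

Suppose that two such vectors $y_1$ and $y_2$ are negative on the same extreme plane $\sigma$.
Use the coordinates of (\ref{eqn-line}) for $\mathcal{A}_{L'}$.
The lines of $y_1$ and $y_2$ are $u=u_{y_1}$ and $u=u_{y_2}$.
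They are distinct, because $L'\vee(p+y_1)$ lies in a split hyperplane and so has only one point off $L'$.
Say $u_{y_1}<u_{y_2}$.
A partner of $y_1$ at $\sigma$ is positive on $\pi$, by Lemma \ref{lem-basic}(c).
By (\ref{eqn-line}), its line cuts the half-strip $u_{y_1}\leqslant u\leqslant u_{y_2}$, $v\geqslant0$.
Lemma \ref{lem-triangle} again gives a high hyperplane that is not split.

Hence at most two members of $Y_L$ lie outside the one-dimensional space $\spn{L}\cap\spn{L'}$.
But $(L\vee p)\setminus L$ consists of $p$ and the points $p+y$ with $y\in Y_L$, so it is covered by a line and two points.
Since $L$ lies in a high hyperplane, $p$ is thin, contrary to our assumption.
\end{proof}

Since $p$ is not thin, $Y_L$ spans $\spn{L}$ for every hinge $L$.
Fix a nonnegative combination $\eta=\eta_L$ of members of $Y_L$ that is not a multiple of any point of $L$.
Fix also a point $g=g_L$ of $L$ other than the two that are adjacent to $\eta$ on the projective line, and call it the \emph{middle point} of $L$.
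The other points of $L$ can be written as $\eta+sg$ with $s\neq0$, and both signs of $s$ occur.
Let $l_+$ and $l_-$ be such points, with $s>0$ and $s<0$ respectively.
For a second hinge $L'$ we write $\eta'$, $g'$ and $l'_\pm$.

\begin{lem}
\label{lem-middle}
Let $\ell$ be a line skew to the hinge $L$, and suppose that $\eta$ is nonnegative on both planes $\pi_\pm=\ell\vee l_\pm$.
Then $\ell\vee g$ lies strictly between $\pi_+$ and $\pi_-$, and $\eta$ is positive on it.
Every vector of $\spn{\ell\vee g}\setminus\spn{\ell}$ is negative on $\pi_+$ or on $\pi_-$.
\end{lem}
\begin{proof}
Since $\ell$ is skew to $L$, neither $\pi_+(\eta)$ nor $\pi_-(\eta)$ is zero, so both are positive.
The equations $\pi_\pm(l_\pm)=0$ then give $\pi_+(g)<0<\pi_-(g)$, and all the claims follow.
\end{proof}

\begin{lem}
\label{lem-alone}
The middle point $g$ of a hinge $L$ lies on no other hinge.
Furthermore, $\eta$ is nonnegative on every plane through $g$.
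\end{lem}
\begin{proof}
Suppose that $g$ lies on a hinge $L'\neq L$, and put $\pi=L\vee L'$.
Let $e$ and $e'$ be the tips of planes with hinges $L$ and $L'$, respectively.
Neither lies in $\pi$, so we may scale them to have $\pi(e)=\pi(e')=1$.
Let $(x,x',z,w)$ be coordinates on $\spn{K}$ for the basis $\eta,\eta',g,e$.
Thus $w$ is the form of $\pi$.
Write $e'=(a,a',c,1)$.

By Lemma \ref{lem-skew}, $\eta'$ is nonnegative on the planes through $L$.
So the forms of $L\vee e$ and $L\vee e'$ are positive multiples of $x'$ and $x'-a'w$.
If $a'>0$, then $L\vee e$ lies strictly between $L\vee e'$ and $\pi$, contrary to Lemma \ref{lem-one}.
Likewise the forms of $L'\vee e$ and $L'\vee e'$ are positive multiples of $x$ and $x-aw$, and $L'\vee e'$ is extreme.
Therefore
\begin{equation}
\label{eqn-signs}
a'\leqslant0\leqslant a.
\end{equation}

Take points $l=\eta+sg$ of $L$ and $l'=\eta'+s'g$ of $L'$, so that $s,s'\neq0$, and put $\lambda=z-sx-s'x'$.
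The line $e\vee l$ has only two points.
So if the plane $e\vee l\vee l'$ has a hinge, the hinge passes through $l'$.
By Lemma \ref{lem-skew}, $\eta'$ is nonnegative on this plane.
In the same way $\eta$ is nonnegative on $e'\vee l\vee l'$.
The forms of these two planes are therefore positive multiples of
\begin{equation}
\label{eqn-forms}
-s'\lambda
\qquad\text{and}\qquad
-s\bigl(\lambda-\lambda(e')\,w\bigr).
\end{equation}

If $ss'<0$, then $\eta'$ is negative on the second plane, whose hinge must then be $e'\vee l$.
By Lemma \ref{lem-one}, this happens for at most one $l'$ when $l$ is fixed.
Now $s$ takes both signs, and there are at least two points $l'$.
It follows that $s'$ also takes both signs.

Both forms in (\ref{eqn-forms}) are positive at $o$, and $w(o)=1$.
When $s>0>s'$ this gives $\lambda(e')>\lambda(o)>0$, and so $c>sa+s'a'\geqslant0$ by (\ref{eqn-signs}).
When $s<0<s'$ it gives $\lambda(e')<\lambda(o)<0$, and so $c<sa+s'a'\leqslant0$.
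This contradiction proves the first claim.

Now suppose that $\eta$ is negative on a plane through $g$.
By Lemma \ref{lem-skew}, that plane is $N\vee g$ for a hinge $N$ skew to $L$.
By Lemma \ref{lem-one}, $\eta$ is nonnegative on $N\vee l_\pm$.
Lemma \ref{lem-middle} then makes it positive on $N\vee g$, a contradiction.
\end{proof}

\subsection{The Highest Unsplit Hyperplane}

\begin{thm}
\label{thm-local}
If $p$ is not an apex of any hyperplane and is not thin, then $K(p)$ is ordinary.
\end{thm}
\begin{proof}
Suppose not, and keep the notation of Section \ref{sec-signs}.
In each of three cases we find a plane whose span contains no member of $Y$, contrary to Lemma \ref{lem-basic}(a).

\case{Case 1: There is no hinge, so every plane is clear.}

Suppose first that $K$ has five points $c_1,\ldots,c_5$, no four coplanar.
Scale them so that $\sum c_i=0$, and number them so that $o=\sum a_ic_i$ with $a_1<\cdots<a_5$.
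At $y=\sum b_ic_i$, the form of the plane spanned by the three points other than $c_i$ and $c_j$ has the value $(b_i-b_j)/(a_i-a_j)$.
So every $y\in Y$ has $b_1\leqslant\cdots\leqslant b_5$.
If $y\in\spn{c_2,c_3,c_4}$, then $b_1=b_5$, and hence $y=0$.

Suppose now that there are no such five points.
Then $K$ has four coplanar points, no three collinear.
To see this, take a tetrahedron with vertices in $K$.
Every other point is in the plane of a face.
We obtain four such points if one of them is on no edge line, or if two adjacent edge lines are both long.
In the remaining case $K$ lies on two opposite edge lines, and is split or ordinary.

Since $K$ is not ordinary, it has two points off the plane of these four.
Their line meets that plane in a projective point $m$, not necessarily in $S$.
The point $m$ lies on a side line of each triangle formed by three of the four points, since otherwise we would have five points with no four coplanar.
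So $m$ is a diagonal point of the quadrangle.
Thus $K$ contains points $c_i$ and $c_i+m$, for $i=1,2,3$, where $c_1,c_2,c_3,m$ is a basis.

Write $o=am+\sum a_ic_i$.
Replacing $c_i$ by $-(c_i+m)$ where necessary, we may assume that $0<a_1\leqslant a_2\leqslant a_3$.
Let $y=bm+\sum b_ic_i$ be in $Y$.
The equations $b_i=0$, and $b=\sum_{i\in I}b_i$ for $I\subseteq\{1,2,3\}$, all define planes of $K$.
So $b_i\geqslant0$, and $b-\sum_{i\in I}b_i$ is zero or has the sign of $a-\sum_{i\in I}a_i$.
\begin{itemize}
\item If $a>a_3$, then $b\geqslant b_i$ for each $i$, and $b=0$ forces $y=0$.
\item If $a<a_1+a_2$, then $b\leqslant b_i+b_j$ for $i\neq j$, and $b=b_1+b_2+b_3$ forces $y=0$.
\item If $a_1+a_2<a<a_3$, then $b_1+b_2\leqslant b\leqslant b_3$, and $b_3=0$ forces $y=0$.
\end{itemize}

\case{Case 2: There is a hinge $L$, and no two hinges are skew.}

By Lemma \ref{lem-skew}, the members of $Y_L$, and hence $\eta$, are nonnegative on every plane.
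Applying Lemma \ref{lem-middle} to any line skew to $L$, we see that no multiple of $g$ belongs to $Y$.
Also, every plane that contains $g$ but not $L$ is clear.
Otherwise $g$ would be its tip by Lemma \ref{lem-alone}, and its hinge, being coplanar with $L$, would span with $g$ a plane containing $L$.

Suppose first that $K\setminus L$ lies in a plane $\rho$ through $g$.
Let $\ell$ be the line through two of the three points in (\ref{eqn-three}).
It is skew to $L$, so it is not a hinge, and the planes $\ell\vee l_\pm=\ell\cup\{l_\pm\}$ are clear.
By Lemma \ref{lem-middle}, $Y\cap\spn{\rho}\subseteq\spn{\ell}$.
This holds for all three choices of $\ell$, so $Y\cap\spn{\rho}$ is empty.

Otherwise we project from $g$ and take a line of least slope.
Choose independent linear forms $x$ and $w$ on $\spn{K}$ that vanish on $L$, with $x(o)=1$ and $w(o)=0$.
Choose a form $z$ with $z(g)=0$ and $z(\eta)=1$.
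Scale each $f\in K\setminus L$ to have $w(f)=1$, so that the form of $L\vee f$ is $x-x(f)w$.
The images $(x(f),z(f))$ are not all collinear, and they have at least three different abscissas.
Among the nonvertical lines that they determine, take one of least slope, and let $\rho$ be the corresponding plane through $g$.
After subtracting a combination of $x$ and $w$ from $z$, we may assume that this line is $z=0$.

There are points $f_1,f_2\in\rho$ and $f_3\notin\rho$ of $K\setminus L$ with three different abscissas.
(If the line carries only two images, take $f_3$ with a third abscissa. If it carries more, choose $f_3$ first.)
For $i=1,2$, the line joining the images of $f_i$ and $f_3$ has a slope $\mu_i>0$.
Since $\eta$ is nonnegative on the plane $g\vee f_i\vee f_3$, the form of this plane is a positive multiple of
\[
z-\mu_i\bigl(x-x(f_i)w\bigr).
\]
The plane is clear, so every $y\in Y\cap\spn{\rho}$ is nonpositive on $L\vee f_i$, for $i=1,2$.

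Suppose that such a $y$ exists.
It is not a multiple of $g$, so it is negative on one of these two planes, say $L\vee f_1$.
The tip of this plane is $f_1$, so a partner $y'$ also lies in $\spn{\rho}$.
Then neither $y$ nor $y'$ is positive on $L\vee f_2$, contrary to Lemma \ref{lem-basic}(c).

\case{Case 3: There are skew hinges $L$ and $L'$.}

We begin by choosing a point $f\in K\setminus(L\cup L')$.
Suppose that a third hinge shares a point with one of $L,L'$ and is skew to the other.
Then we name the two lines so that it is skew to $L$, and let $f$ be its middle point, which is on no other hinge.
If there is no such hinge, we choose $f$ arbitrarily.
In either case:
\begin{itemize}
\item[(i)] no line $f\vee l$ with $l\in L$ is a hinge skew to $L'$;
\item[(ii)] at most one line $f\vee l'$ with $l'\in L'$ is a hinge skew to $L$.
\end{itemize}
Let $(x,z,x',z')$ be coordinates on $\spn{K}$ for the basis $\eta,g,\eta',g'$.

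We claim that $f$, $g$ and $g'$ are not collinear.
If they are, rescale $g$ and $g'$ so that $f=g+g'$.
For points $l=\eta+sg$ and $l'=\eta'+s'g'$, the form of $f\vee l\vee l'$ is a multiple of $(z-sx)-(z'-s'x')$.
When $ss'>0$, it has opposite signs at $\eta$ and $\eta'$.
By Lemma \ref{lem-skew} and (i), $\eta'$ is not negative on this plane.
So $\eta$ is, and $f\vee l'$ is a hinge skew to $L$.
This applies to both $l'_+$ and $l'_-$, contrary to (ii).

Thus $\rho=f\vee g\vee g'$ is a plane, and its form is a multiple of $x'(f)\,x-x(f)\,x'$.
By Lemma \ref{lem-alone}, neither $f\vee g'$ nor $f\vee g$ is a hinge.
So by Lemma \ref{lem-skew}, $\eta$ is nonnegative on any plane spanned by $f$, $g'$ and a point of $L$.
Similarly, $\eta'$ is nonnegative on any plane spanned by $f$, $g$ and a point of $L'$.

We next show that
\begin{equation}
\label{eqn-opposite}
x(f)\,x'(f)<0.
\end{equation}
The two factors are not both zero, and this step does not use (i) or (ii).
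So by symmetry we may suppose that $x'(f)\neq0$, which means that $f\vee g'$ is skew to $L$.
By Lemma \ref{lem-middle}, $\rho$ lies strictly between the planes $f\vee g'\vee l_\pm$, and $\rho(\eta)>0$.
By Lemma \ref{lem-alone}, $\eta'$ is nonnegative on both of those planes, and it is not zero on both, since $\eta'\notin\spn{f,g'}$.
Hence $\rho(\eta')>0$ as well, which gives (\ref{eqn-opposite}).
In particular, $f\vee g'$ is skew to $L$ and $f\vee g$ is skew to $L'$.

The planes $f\vee g'\vee l_\pm$ are clear.
If one were not, its hinge would be $f\vee l_\pm$ by Lemma \ref{lem-alone}.
By (i) this hinge would be coplanar with $L'$, and the plane would contain $L'$ as a second long line, which is impossible.
Lemma \ref{lem-middle} now gives
\begin{equation}
\label{eqn-inline}
Y\cap\spn{\rho}\subseteq\spn{f,g'}.
\end{equation}

Let $y\in Y\cap\spn{\rho}$.
If $y$ were negative on one of the planes $f\vee g\vee l'_\pm$, the tip would be $g$ by Lemma \ref{lem-alone}.
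Then $y$ and a partner $y+tg$ would both lie in $\spn{\rho}$, contrary to (\ref{eqn-inline}).
So Lemma \ref{lem-middle}, applied to $L'$, gives $y\in\spn{f,g}$.
Thus every member of $Y\cap\spn{\rho}$ is a multiple of $f$.

Finally, by Lemma \ref{lem-alone}, the forms of $L'\vee g$ and $L\vee g'$ are positive multiples of $x$ and $x'$.
By (\ref{eqn-opposite}), $y$ is negative on one of these planes, and the tip of that plane is $g$ or $g'$.
A partner of $y$ then lies in $\spn{\rho}$ and is not a multiple of $f$.
This contradiction shows that $Y\cap\spn{\rho}$ is empty.
\end{proof}

\subsection{Total Number of Ordinary Hyperplanes}

\begin{thm}
\label{thm-main}
Let $S$ be a set of $n$ points in $\mathbb{R}^4$, not all in one hyperplane.
Then $S$ determines at least $n/612$ ordinary hyperplanes.
\end{thm}
\begin{proof}
Let $N$ be the number of ordinary hyperplanes.
For each point $p$ that is not an apex, fix a vector $o$ as above.
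By Theorem \ref{thm-local}, every point of $S$ falls under one of three cases.

\case{Case 1: $p$ is an apex of some hyperplane.}

There are at most $4N$ such points.

\case{Case 2: $K(p)$ is ordinary.}

Fix an ordinary hyperplane $K$, and let $\pi_1,\ldots,\pi_4$ be the face planes of a tetrahedron with vertices in $K$.
Suppose that $K(p)=K$.
By Lemma \ref{lem-turn}, $\pi_i\vee p$ is the first hyperplane, or the first unsplit hyperplane, reached by turning $K$ about $\pi_i$ in one of the two directions.
So there are at most four possibilities for each $\pi_i\vee p$.
These four hyperplanes have only $p$ in common.
Hence there are at most $4^4N=256N$ such points.

\case{Case 3: $p$ is thin.}

Let $L$ be a line witnessing that $p$ is thin, and put $B=L\vee p$.
Lemma \ref{lem-top} gives a high hyperplane $L\cup M$ and an ordinary hyperplane $H=B\cup\{g\}$.
We recover $p$ from $H$.
Since $H$ contains a long line, there are at most $2$ choices for its apex $g$, and $g$ determines $B$.
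By Lemma \ref{lem-22}, there are at most $22$ choices for $L$.
There are at most $2$ choices for $L\cup M$, which is adjacent to $H$ about $L\cup\{g\}$.

Now take two points $l_1,l_2\in L$.
By Lemma \ref{lem-turn}, $M\vee l_i\vee p$ is the first unsplit hyperplane reached by turning $L\cup M$ about $M\cup\{l_i\}$ in one of the two directions.
This hyperplane meets $B$ in the line $l_i\vee p$, and the two lines so obtained meet in $p$.
Hence there are at most $2\cdot22\cdot2\cdot2^2\,N=352N$ such points.

\medskip
Adding the three bounds gives $n\leqslant612N$.
\end{proof}

The order of magnitude cannot be improved.
For even $m\geqslant6$, B\"or\"oczky's construction gives $m$ points in a plane with exactly $m/2$ ordinary lines (see \cite{GT13}).
Add $k\in\{3,4\}$ points on a line that misses this plane in projective $4$-space.
An ordinary hyperplane of the resulting set consists of the plane and one new point, or of the new line and an ordinary line of the plane.
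So for every $n\geqslant9$ there is a spanning set of $n=m+k$ points with exactly $m/2+k=\lceil(n+3)/2\rceil$ ordinary hyperplanes.

\subsection{Corollaries}

\begin{cor}
For $d\geqslant4$, any $n$ points spanning $\mathbb{R}^d$ determine at least $n/612$ three-dimensional flats in which all but one of the points are coplanar.
\end{cor}
\begin{proof}
A generic projection to $\mathbb{R}^4$ preserves the dimension spanned by every subset of at most five points.
It therefore preserves the flats of dimension at most three, and Theorem \ref{thm-main} applies.
\end{proof}

Inversion, used as in \cite{Mot51, PS10}, gives a result on spheres.
In the next statement, flats are counted as spheres.

\begin{cor}
Let $S$ be a set of $n$ points in $\mathbb{R}^4$, not all on one $3$-sphere.
Each $p\in S$ lies on at least $(n-1)/612$ determined $3$-spheres in which all but one of the points lie on a $2$-sphere through $p$.
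\end{cor}
\begin{proof}
Invert about $p$.
The other $n-1$ points go to a set that spans $\mathbb{R}^4$, and its ordinary hyperplanes invert back to the required spheres.
\end{proof}

\section{Conclusion}

The minimum number of ordinary hyperplanes determined by $n$ points spanning $\mathbb{R}^d$ is now known to be of order $n$ for $d=2,3,4$.
Two questions remain.
\begin{itemize}
\item Is the minimum in $\mathbb{R}^4$ equal to $\lceil(n+3)/2\rceil$ for large $n$?

\item Is the minimum of order $n$ for every fixed $d$?
For $d\geqslant5$, the hyperplanes to be passed over can have parts of dimension two or more, and we do not have a substitute for Lemma \ref{lem-triangle} that applies to them.
\end{itemize}

\end{document}
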